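\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}

\advance\textwidth by 50pt
\advance\oddsidemargin by -25pt
\advance\evensidemargin by -25pt

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textit{\roman*})}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Om}{\overline\Omega}

\begin{document}

\begin{center}
{\Large\bf A Short Construction of Lagrangian Solutions of the\\[1mm]
Fully Compressible Semi-Geostrophic System}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
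\end{center}

\begin{abstract}
Cullen, Gilbert and Pelloni showed that the fully compressible semi-geostrophic system has weak Lagrangian solutions in physical coordinates. We give a short, self-contained proof of their theorem. One concave maximisation over the pressure yields the density, the geostrophic change of variables and its inverse. One passage to the limit in a sequence of smooth flows then yields the particle trajectories. The argument uses only textbook real analysis, and assumes no result on optimal transport, on solutions in dual variables, or on flows of rough vector fields.
\end{abstract}

{\em Keywords:} semi-geostrophic equations, compressible flow, Lagrangian solutions.

\smallskip
{\em MSC classification:} 35Q35, 35Q86

\section{Introduction}

On scales where the rotation of the Earth dominates, the atmosphere stays close to geostrophic and hydrostatic balance. The semi-geostrophic equations \cite{hoskins} describe the slow evolution of such balanced states. Since they are meant to describe fronts, their solutions have to be understood in a weak sense.

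Benamou and Brenier \cite{bb} used optimal transport to solve the incompressible equations in the dual, or geostrophic, coordinates. Their result was carried over to shallow water by Cullen and Gangbo \cite{cg}, and to the fully compressible system by Cullen and Maroofi \cite{cm}. For the compressible system, Faria \cite{faria} later treated integrable potential densities, and Bourne, Egan, Lavier and Pelloni \cite{belp} obtained dual solutions with measures as initial data.

The return to physical coordinates is due to Cullen and Feldman \cite{cf}. In the incompressible case they took the flow of the dual velocity, given by Ambrosio's theory of $BV$ vector fields \cite{amb}, and composed it with the transport maps. Cullen, Gilbert and Pelloni \cite{cgp} did the same for the compressible system. Their proof starts from the optimal transport theory and the dual solution of \cite{cm}. It then cuts off the dual velocity, applies the existence and stability theorems of \cite{amb}, and goes back to the approximations of \cite{cm} to check that the resulting flow carries the dual solution.

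\smallskip
Here we prove the main theorem of \cite{cgp} directly. There are two simplifications.

The first is to take the pressure as the only unknown of the energy minimisation. It maximises a concave functional over a fixed compact set of Lipschitz functions, so it depends continuously on the data. The density and the geostrophic coordinates are explicit functions of the pressure and its gradient, and a one-line identity shows that they minimise the energy. The pressure also defines a convex stream function on all of $\R^3$, so no cut-off is needed.

The second is to pass to the limit in the flows themselves. No dual solution has to be constructed beforehand and identified afterwards, and no $L^r$ estimate is needed. The convergence rests on one fact, the conservation of the $L^2$ norm of a transported function, which we prove in full.

The individual devices have earlier sources. Dual forms of the energy minimisation appear in \cite{belp} for discrete potential densities and in \cite{bcfm} for shallow water. Obtaining a transport map by varying a dual functional is Gangbo's method \cite{gangbo}. The time-stepping is that of \cite{bb,cm}, and the final composition is that of \cite{cf}. Lemma \ref{norm} and Proposition \ref{flows} are special cases of Ambrosio's theorems \cite{amb}, and we claim no novelty for them. To prove them we double the variables with a position-dependent kernel, following Lerner \cite{lerner} and Hauray and Le Bris \cite{hlb}. We take for it Alberti's averaged kernel (see \cite{ac}), a possibility noted in \cite{hlb}, and we deduce convergence from norm conservation as DiPerna and Lions do \cite{dl}.

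\smallskip
Section \ref{notation} fixes the notation. Section \ref{static} recalls the equations and solves the energy minimisation. Section \ref{statement} defines weak Lagrangian solutions and states the theorem. The flow is constructed in dual space in Section \ref{dual}, and transferred to physical space in Section \ref{physical}.

\section{Conventions, notation and definitions}\label{notation}

{\bf Physical quantities and constants.}
\begin{enumerate}
\item The fluid occupies a bounded open convex set $\Omega\subset\R^3$, and $\tau>0$ is the final time.
\item The geopotential $\phi\in C^2(\Om)$ satisfies $\partial_3\phi\ne0$ on $\Om$.
\item The ratio of specific heats is $\kappa\in(1,2]$ (about $1.4$ for air), $K_1>0$ is a constant, and the Coriolis parameter is $1$.
\end{enumerate}

\noindent{\bf Notation.} We write $y=(y',y_3)\in\R^2\times\R$, $Jy=e_3\times y=(-y_2,y_1,0)$ and $\ell=\max_{x\in\Om}|x'|$. A subscript $t$ denotes evaluation at time $t$. Absolutely continuous measures are identified with their densities, and $X\#\mu$ is the push forward of $\mu$ by $X$. We fix a function $\eta\in C_c^\infty(\R^3)$ with $\eta\ge0$ and $\int\eta=1$.

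\smallskip
\noindent{\bf Standard facts.} We use the following properties of a Lipschitz convex function $P$ on $\R^3$ (see \cite{eg,rock}). It is differentiable a.e. If smooth convex functions $P^n$ converge to $P$ locally uniformly, then $\nabla P^n\to\nabla P$ wherever $\nabla P$ exists. The Hessian $D^2P$ is a symmetric matrix of measures, whose mass on a ball $B$ is at most $C_B\operatorname{Lip}(P)$.

When a family $v_t$ is obtained, for each $t$, as a weak or strong $L^1_{loc}$ limit of jointly Borel functions, we represent it by the upper limit of its averages over the balls $B(y,1/j)$. This representative is jointly Borel in $(t,y)$.

\begin{definition}\label{iso}
A Borel map $X$ is an \emph{isomorphism} from $\mu$ to $\bar\mu$, with Borel \emph{inverse} $X^*$, if $X\#\mu=\bar\mu$ and $X^*\circ X=\id$ $\mu$-a.e.
\end{definition}

It follows that $X^*\#\bar\mu=\mu$ and that $X\circ X^*=\id$ $\bar\mu$-a.e. A composition of isomorphisms is an isomorphism, and changing the maps on null sets has no effect.

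\section{The semi-geostrophic equations and the energy minimisation}\label{static}

\subsection{Formulation}

Let $u$ be the velocity, $u^g$ the geostrophic velocity, $\rho$ the density and $\theta$ the potential temperature. Put $\sigma=\rho\theta$, $T=(x_1+u^g_2,\,x_2-u^g_1,\,\theta)$ and
\[
c(x,y)=\frac{\frac12|x'-y'|^2+\phi(x)}{y_3}\qquad(y_3>0).
\]
In these variables the system, as written in \cite[Section 5]{cgp}, is
\begin{align}
&(\partial_t+u\cdot\nabla)T=J(T-x),\label{mom}\\
&\partial_t\sigma+\nabla\cdot(\sigma u)=0,\qquad u\cdot n=0\ \text{ on }\partial\Omega,\label{mass}\\
&(\nabla_xc)(x,T)+\kappa K_1\nabla(\sigma^{\kappa-1})=0.\label{bal}
\end{align}
Equation (\ref{bal}) expresses geostrophic and hydrostatic balance, and $\kappa K_1\sigma^{\kappa-1}$ is the Exner pressure.

By a \emph{pair} $(\sigma,T)$ we mean a probability density $\sigma$ on $\Omega$ and a Borel map $T:\Omega\to\R^3$ whose \emph{potential density} $\nu=T\#\sigma$ has compact support in $\R^2\times(0,\infty)$. Its energy is
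\[
E(\sigma,T)=\int_\Omega c(x,T(x))\,\sigma\,dx+\int_\Omega U(\sigma)\,dx,\qquad U(s)=K_1s^\kappa .
\]
The pair is \emph{stable} if it minimises $E$ among all pairs with the same potential density. This is Cullen's stability condition.

\subsection{Solving for the pressure}

Fix a compact set $\Lambda\subset\R^2\times(0,\infty)$. For $\Pi\in C(\Om)$ and $y\in\Lambda$ let
\[
\Pi^c(y)=\min_{x\in\Om}\,[\,c(x,y)+\Pi(x)\,],
\]
and call any minimiser a \emph{rest position} of $y$ for $\Pi$. Multiplying by $y_3$, we find that $y_3\Pi^c(y)=\frac12|y'|^2-P_\Pi(y)$, where
\begin{equation}\label{P}
P_\Pi(y)=\max_{x\in\Om}\,\big[\,x'\cdot y'-y_3\Pi(x)-\tfrac12|x'|^2-\phi(x)\,\big].
\end{equation}
The rest positions are the maximisers in (\ref{P}). This formula defines $P_\Pi$ on all of $\R^3$ as a maximum of affine functions. Thus $P_\Pi$ is convex and Lipschitz, with $|J\nabla P_\Pi|\le\ell$ and $|\partial_3P_\Pi|\le\|\Pi\|_\infty$.

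\begin{lemma}\label{rest}
Suppose that $P_\Pi$ is differentiable at $y\in\Lambda$.
\begin{enumerate}
\item The point $y$ has exactly one rest position $x$, and $J\nabla P_\Pi(y)=Jx$.
\item If $\Pi_j\to\Pi$ uniformly, $y_j\to y$ in $\Lambda$, and $x_j$ is a rest position of $y_j$ for $\Pi_j$, then $x_j\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rest position $x$, the affine function in (\ref{P}) touches $P_\Pi$ from below at $y$, so $\nabla P_\Pi(y)=(x',-\Pi(x))$. This determines $x'$ and $\Pi(x)$, and the value $P_\Pi(y)$ then determines $\phi(x)$. As $\Om$ is convex and $\phi$ is strictly monotone on vertical segments, $x$ is determined. For (\emph{ii}), every limit point of $(x_j)$ is a rest position of $y$.
\end{proof}

Let $U^*(p)=\sup_{s\ge0}\,[ps-U(s)]$. This $C^1$ function vanishes for $p\le0$, and is a positive multiple of $p^{\kappa/(\kappa-1)}$ for $p\ge0$. The supremum is attained only at $s=(U^*)'(p)=(p_+/\kappa K_1)^{1/(\kappa-1)}$. For a probability measure $\nu$ on $\Lambda$ define
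\[
\cD_\nu(\Pi)=\int_\Lambda\Pi^c\,d\nu-\int_\Omega U^*(\Pi)\,dx .
\]

\begin{lemma}\label{pressure}
There is a compact set $\cC\subset C(\Om)$ of non-negative, uniformly Lipschitz functions, independent of $\nu$, that contains exactly one maximiser $\Pi[\nu]$ of $\cD_\nu$ over $C(\Om)$. If $\nu_j\to\nu$ weakly, then $\Pi[\nu_j]\to\Pi[\nu]$ uniformly.
\end{lemma}

\begin{proof}
Let $L$ bound $|c|$ and $|\nabla_xc|$ on $\Om\times\Lambda$. Given $\Pi\in C(\Om)$, put
\[
\widetilde\Pi(x)=\max_{y\in\Lambda}\,\big(\Pi^c(y)-c(x,y)\big)_+ .
\]
This function is $L$-Lipschitz and satisfies $0\le\widetilde\Pi\le\Pi_+$ and $\widetilde\Pi^c\ge\Pi^c$. Hence $\cD_\nu(\widetilde\Pi)\ge\cD_\nu(\Pi)$. With $a=\min\widetilde\Pi$ we also have
\[
\cD_\nu(\widetilde\Pi)\le L+a-|\Omega|\,U^*(a),\qquad\cD_\nu(0)\ge-L .
\]
Since $U^*$ is superlinear, either $\cD_\nu(\widetilde\Pi)\le\cD_\nu(0)$ or $a\le a_0$, with $a_0$ independent of $\nu$. It therefore suffices to maximise over the compact convex set $\cC$ of $L$-Lipschitz functions with values in $[0,a_0+L\operatorname{diam}\Omega]$.

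Since $\|\Pi_1^c-\Pi_2^c\|_\infty\le\|\Pi_1-\Pi_2\|_\infty$, the value $\cD_\nu(\Pi)$ is jointly continuous in $(\nu,\Pi)$. It is strictly concave on $\cC$, because $\Pi^c$ is concave in $\Pi$ and $U^*$ is strictly convex on $[0,\infty)$. So there is a unique maximiser in $\cC$. If $\nu_j\to\nu$, every limit point of $\Pi[\nu_j]$ maximises $\cD_\nu$ on $\cC$, and hence equals $\Pi[\nu]$.
\end{proof}

We now attach two maps to each $\Pi\in\cC$. Call $y$ \emph{regular} for $\Pi$ if $y\in\Lambda$, $P_\Pi$ is differentiable at $y$, and the rest position of $y$ lies in $\Omega$. Let $S_\Pi(y)$ be this rest position if $y$ is regular, and a fixed point of $\Omega$ for all other $y\in\R^3$.

Conversely, suppose that $\Pi$ is differentiable at $x\in\Omega$ and that $x$ is a rest position of some $y\in\Lambda$. Then
\begin{equation}\label{foc}
\nabla_xc(x,y)+\nabla\Pi(x)=0 .
\end{equation}
Since $\partial_3\phi\ne0$, this determines $y$:
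\begin{equation}\label{T}
y_3=-\frac{\partial_3\phi(x)}{\partial_3\Pi(x)},\qquad y'=x'+\nabla_{x'}\phi(x)+y_3\nabla_{x'}\Pi(x).
\end{equation}
Let $T_\Pi(x)$ be the point (\ref{T}) when it is defined and lies in $\Lambda$, and a fixed point of $\Lambda$ otherwise. Differentiability sets and derivatives of continuous families of functions are Borel. Together with Lemma \ref{rest}(\emph{ii}), this shows that the set of regular $(\Pi,y)$ is Borel, and that $S_\Pi(y)$ and $T_\Pi(x)$ are jointly Borel in their two arguments.

\begin{proposition}\label{stable}
Let $\nu$ be a probability density on $\Lambda$. Put $\Pi=\Pi[\nu]$, $S=S_\Pi$, $T=T_\Pi$ and $\sigma=(\Pi/\kappa K_1)^{1/(\kappa-1)}$. Then:
\begin{enumerate}
\item $\sigma$ is a Lipschitz probability density, and $\nu$-a.e.\ point is regular for $\Pi$;
\item $S$ is an isomorphism from $\nu$ to $\sigma$ with inverse $T$, and (\ref{bal}) holds $\sigma$-a.e.;
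\item up to null sets, $(\sigma,T)$ is the only stable pair with potential density $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\sigma$ is Lipschitz because $\Pi$ is and $1/(\kappa-1)\ge1$. By Lemma \ref{rest}, a.e.\ $y\in\Lambda$ has a unique rest position $x(y)$. Let $\psi\in C(\Om)$ and $s>0$, and let $x_s$ be a rest position of $y$ for $\Pi+s\psi$. Then
\[
\psi(x_s)\le\frac{(\Pi+s\psi)^c(y)-\Pi^c(y)}{s}\le\psi(x(y)),
\]
and $x_s\to x(y)$ as $s\to0$. Since $\Pi$ maximises $\cD_\nu$ and $(U^*)'(\Pi)=\sigma$, dominated convergence gives $\int\psi(x(y))\,\nu\,dy\le\int\psi\,\sigma\,dx$. Applying this to $\pm\psi$ shows that $x(\cdot)\#\nu=\sigma$.

The boundary $\partial\Omega$ is Lebesgue-null, and so is the set where $\Pi$ is not differentiable, by Rademacher's theorem. Hence, for $\nu$-a.e.\ $y$, the point $x(y)$ avoids both sets. Such a $y$ is regular, $S(y)=x(y)$, and (\ref{foc})--(\ref{T}) give $T(S(y))=y$. This proves (\emph{i}) and (\emph{ii}), since (\ref{foc}) with $y=T(x)$ is (\ref{bal}).

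For any pair $(\mu,\bar T)$ with $\bar T\#\mu=\nu$,
\[
E(\mu,\bar T)-\cD_\nu(\Pi)=\int_\Omega\big[c(x,\bar T)+\Pi-\Pi^c(\bar T)\big]\,\mu\,dx+\int_\Omega\big[U(\mu)+U^*(\Pi)-\Pi\mu\big]\,dx .
\]
Both brackets are non-negative. The second vanishes exactly where $\mu=\sigma$, and the first exactly where $x$ is a rest position of $\bar T(x)$. So both integrals vanish for $(\sigma,T)$. If they vanish for $(\mu,\bar T)$, then $\mu=\sigma$ a.e., and $\bar T=T$ $\sigma$-a.e.\ by (\ref{T}). This proves (\emph{iii}).
\end{proof}

\section{Lagrangian solutions in physical space}\label{statement}

The following is \cite[Definition 5.2]{cgp}.

\begin{definition}\label{sol}
Let $T\in L^\infty([0,\tau)\times\Omega;\R^3)$, let $\sigma_t\in W^{1,\infty}(\Omega)$ for $t\in[0,\tau]$, and let $F:[0,\tau)\times\Omega\to\Omega$ be a Borel map with
\begin{equation}\label{cts}
F\in C([0,\tau);L^q(\Omega;\R^3))
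\end{equation}
for some $q\in[1,\infty)$. Then $(F,T,\sigma)$ is a \emph{weak Lagrangian solution} of (\ref{mom})--(\ref{bal}) with initial data $(\sigma_0,T_0)$ if:
\begin{enumerate}
\item $F(0,x)=x$ and $T(0,x)=T_0(x)$ for $\sigma_0$-a.e.\ $x$;
\item $F_t\#\sigma_0=\sigma_t$ for every $t$;
\item there is a Borel map $F^*:[0,\tau)\times\Omega\to\Omega$ such that, for every $t$, $F^*_t\#\sigma_t=\sigma_0$, $F_t^*\circ F_t=\id$ $\sigma_0$-a.e., and $F_t\circ F_t^*=\id$ $\sigma_t$-a.e.;
\item the function $Z_t=T_t\circ F_t$ satisfies, for all $\varphi\in C^1_c([0,\tau)\times\Omega;\R^3)$,
\begin{equation}\label{weak}
\int_0^\tau\!\!\int_\Omega\big[Z\cdot\partial_t\varphi+J(Z-F)\cdot\varphi\big]\,\sigma_0\,dx\,dt+\int_\Omega T_0\cdot\varphi(0,\cdot)\,\sigma_0\,dx=0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $(\sigma_0,T_0)$ be a stable pair with $\nu_0=T_0\#\sigma_0\in L^r(\Lambda_0)$, where $1\le r<\infty$ and $\Lambda_0\subset\R^2\times(0,\infty)$ is compact. For every $\tau>0$ there is a weak Lagrangian solution $(F,T,\sigma)$ with these initial data, and (\ref{cts}) holds for all $q\in[1,\infty)$. At every time, $(\sigma_t,T_t)$ is stable and satisfies (\ref{bal}) $\sigma_t$-a.e. Moreover $Z$ has a Borel representative, equal to $T_t\circ F_t$ $\sigma_0$-a.e.\ for each $t$, with the following properties.
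\begin{enumerate}[label=(\alph*)]
\item For $\sigma_0$-a.e.\ $x$, $Z(\cdot,x)\in W^{1,\infty}([0,\tau))$ and
\begin{equation}\label{Zint}
Z(t,x)=T_0(x)+\int_0^tJ\big[Z(s,x)-F(s,x)\big]\,ds\qquad\text{for every }t\in[0,\tau).
\end{equation}
\item For every $t\in[0,\tau)$ and $\sigma_0$-a.e.\ $x$, the classical derivative $\partial_tZ(t,x)$ exists (from the right if $t=0$) and equals $J[Z(t,x)-F(t,x)]$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 5.4]{cgp}, which is stated for $r>1$. We have made three points explicit.
\begin{itemize}
\item Stability of the initial pair is implicit in \cite{cgp}, where the balance equation (\ref{bal}) is left out of the definition because stability implies it. If both are ignored, existence is trivial: for Lipschitz $\sigma_0$ and bounded $T_0$, take $F_t=\id$, $\sigma_t=\sigma_0$ and $T_t=x+e^{tJ}(T_0-x)$. By Proposition \ref{stable}, every probability density $\nu_0$ on $\Lambda_0$ comes from exactly one stable pair.
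\item In \cite{cgp} the equation $\partial_tZ=J(Z-F)$ is asserted for a.e.\ $x$ and every $t$, and is derived in the integral form (a). Part (b) gives it also in the classical sense at each time, outside a null set that may depend on the time.
\item The physical bound $\kappa\le2$ is used only to pass from the Lipschitz continuity of $\sigma^{\kappa-1}$ to that of $\sigma$.
\end{itemize}
\end{remark}

\section{The Lagrangian flow in dual space}\label{dual}

In Sections \ref{secnorm} and \ref{secflows}, $b:[0,\tau]\times\R^3\to\R^3$ is a Borel field such that
\begin{equation}\label{adm}
|b|\le C(1+|y|),\qquad\nabla_y\cdot b=0,\qquad D_yb\text{ is a measure on }(0,\tau)\times\R^3,\text{ finite on bounded sets}.
\end{equation}

\subsection{Conservation of the $L^2$ norm}\label{secnorm}

A bounded Borel function $v$ on $[0,\tau]\times\R^3$ with bounded support is \emph{transported} by $b$ if
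\begin{equation}\label{transp}
\int v_t\,\psi\,dy=\int v_0\,\psi\,dy+\int_0^t\!\!\int v_s\,b_s\cdot\nabla\psi\,dy\,ds\qquad\text{for all }t\in[0,\tau],\ \psi\in C^\infty(\R^3).
\end{equation}

\begin{lemma}\label{norm}
If $v$ is transported by $b$, then $\|v_t\|_{L^2}$ does not depend on $t$.
\end{lemma}

\begin{proof}
It is enough to compare the times $0$ and $\tau$, and to assume that $|v|\le1$. Let $Q=(0,\tau)\times B$, where $B$ is an open ball containing the closure of the spatial support of $v$. Write $D_yb=Mm$, where $m$ is a positive measure and $M$ takes values in the convex set $\cM$ of trace-free matrices of norm at most $1$.

Let $k(t,y,z)$ be smooth, vanish for $z$ outside a fixed ball, and satisfy $\int k\,dz=1$ for all $(t,y)$. We claim that
\begin{equation}\label{key}
\Big|\,\|v_\tau\|_{L^2}^2-\|v_0\|_{L^2}^2\Big|\le\int_Q\int|\nabla_zk(t,y,z)\cdot M(t,y)z|\,dz\,dm(t,y).
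\end{equation}
For every smooth $\Psi(t,y,\bar y)$,
\[
\Big[\iint v_t(y)v_t(\bar y)\,\Psi\,dy\,d\bar y\Big]_0^\tau=\int_0^\tau\!\!\iint v_t(y)v_t(\bar y)\,\big(\partial_t+b_t(y)\cdot\nabla_y+b_t(\bar y)\cdot\nabla_{\bar y}\big)\Psi\,dy\,d\bar y\,dt .
\]
For monomials $\Psi$ this follows from (\ref{transp}) and the product rule, and polynomials are dense in $C^1$ on bounded sets. Take $\Psi=\eps^{-3}k(t,y,(\bar y-y)/\eps)$ and substitute $\bar y=y+\eps z$. With $w_\eps=v_t(y)v_t(y+\eps z)$ we obtain
\[
\Big[\iint w_\eps k\,dy\,dz\Big]_0^\tau=\iiint w_\eps\,(\partial_t+b\cdot\nabla_y)k+\iiint w_\eps\,\nabla_zk\cdot\frac{b_t(y+\eps z)-b_t(y)}{\eps},
\]
the triple integrals being in $dy\,dz\,dt$. Let $\eps\to0$. Translations are continuous in $L^1$, so the left side tends to $\|v_\tau\|_{L^2}^2-\|v_0\|_{L^2}^2$. For the same reason the first term on the right tends to $\iint v^2(\partial_t+b\cdot\nabla_y)(\int k\,dz)=0$. For fixed $z$, the difference quotient of $b$ is the average over $a\in[0,1]$ of the translates of the measure $Mz\,m$ by $-a\eps z$. For small $\eps$ the last term is therefore at most
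\[
\int_0^1\!\!\int_Q\int|\nabla_zk(t,y-a\eps z,z)\cdot M(t,y)z|\,dz\,dm\,da
\]
in absolute value. This tends to the right side of (\ref{key}), which proves the claim.

Now take $N>0$ and a smooth map $A(t,y)$ with values in $\cM$, and choose
\[
k(t,y,z)=\frac1N\int_0^N\eta\big(e^{sA(t,y)}z\big)\,ds .
\]
Since $\det e^{sA}=1$, we have $\int k\,dz=1$. Also $k=0$ for $|z|\ge C_N$ and $|\nabla_zk|\le C_N$, where $C_N$ denotes constants independent of $A$. Finally,
\[
\nabla_zk\cdot Az=\frac1N\int_0^N\frac{d}{ds}\,\eta(e^{sA}z)\,ds=\frac{\eta(e^{NA}z)-\eta(z)}{N},
\]
whose $L^1(dz)$ norm is at most $2/N$. The right side of (\ref{key}) is thus at most
\[
\frac2N\,m(Q)+C_N\int_Q|M-A|\,dm .
\]
The last integral can be made arbitrarily small: approximate $M$ in $L^1(Q,m)$ by a continuous map, project onto $\cM$, and mollify. Letting $N\to\infty$ afterwards completes the proof.
\end{proof}

\subsection{Convergence of smooth flows}\label{secflows}

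\begin{proposition}\label{flows}
Let $b^n$ be divergence-free fields, smooth in $y$ and piecewise constant in $t$, with $|b^n|\le C(1+|y|)$. Suppose that $b^n_t\to b_t$ a.e.\ for every $t$. Let $\Phi^n_t$ be the flow of $b^n$ with $\Phi^n_0=\id$. Then there are Borel maps $\Phi,\Phi^*:[0,\tau]\times\R^3\to\R^3$ such that:
\begin{enumerate}
\item for every $t$, $\Phi^n_t\to\Phi_t$ in $L^1_{loc}$, and $\Phi_t$ is an isomorphism of Lebesgue measure with inverse $\Phi^*_t$;
\item for a.e.\ $y$,
\begin{equation}\label{ode}
\Phi_t(y)=y+\int_0^tb_s(\Phi_s(y))\,ds\qquad\text{for every }t\in[0,\tau].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X^n_{s,t}=\Phi^n_t\circ(\Phi^n_s)^{-1}$. These maps preserve Lebesgue measure. By Gronwall's lemma, they and their inverses $X^n_{t,s}$ are locally bounded, uniformly in $n,s,t$.

Fix $s$ and a bounded Borel function $f$ with bounded support, and put $v^n_t=f\circ X^n_{t,s}$. These functions are uniformly bounded, are supported in a fixed ball, and satisfy (\ref{transp}) with $b^n$ in place of $b$. In particular $t\mapsto\int v^n_t\psi$ is Lipschitz, uniformly in $n$, for each $\psi$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $v^n_t\rightharpoonup v_t$ in $L^2$ for all $t$. The limit is transported by $b$, and $v_s=f$. Lemma \ref{norm}, applied to the difference of two such limits, shows that $v$ does not depend on the subsequence. Applied to $v$, it gives
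\[
\|v_t\|_{L^2}=\|f\|_{L^2}=\|v^n_t\|_{L^2}.
\]
So the whole sequence $v^n_t$ converges strongly in $L^2$. Taking for $f$ a coordinate function restricted to a large ball, we conclude that $X^n_{t,s}$ converges in $L^1_{loc}$ to a map $X_{t,s}$, for all $s$ and $t$.

The limits preserve Lebesgue measure, as one sees by passing to the limit in $\int\psi\circ X^n_{s,t}=\int\psi$ for $\psi\in C_c(\R^3)$. Moreover,
\begin{equation}\label{comp}
g^n\to g\ \text{ in }L^1_{loc}\quad\Longrightarrow\quad g^n\circ X^n_{s,t}\to g\circ X_{s,t}\ \text{ in }L^1_{loc}.
\end{equation}
This is clear if $g^n=g$ is continuous. The general case follows by approximating $g$ in $L^1_{loc}$, since all the maps preserve measure and are uniformly locally bounded.

By (\ref{comp}) we may pass to the limit in $X^n_{t,0}\circ X^n_{0,t}=\id$ and in the integral equation for $X^n_{0,t}$. For every $t$ this gives, a.e.,
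\[
X_{t,0}\circ X_{0,t}=\id,\qquad X_{0,t}(y)=y+\int_0^tb_s(X_{0,s}(y))\,ds .
\]
Define $\Phi_t(y)$ to be the last right-hand side, and $\Phi^*_t=X_{t,0}$. Then $\Phi_t=X_{0,t}$ a.e.\ for every $t$, which proves (\emph{i}). By Fubini's theorem, for a.e.\ $y$ we have $\Phi_s(y)=X_{0,s}(y)$ for a.e.\ $s$, which proves (\emph{ii}).
\end{proof}

\subsection{The semi-geostrophic flow}

Let $\nu_0$ be as in Theorem \ref{main}. Choose $R,\delta>0$ such that $|y'|\le R$ and $\delta\le y_3\le1/\delta$ on $\Lambda_0$, and apply Section \ref{static} with
\[
\Lambda=\{\,y:\ |y'|\le R+\ell\tau,\ \ \delta\le y_3\le1/\delta\,\}.
\]

\begin{proposition}\label{dualflow}
There are a weakly continuous curve $(\nu_t)_{t\in[0,\tau]}$ of probability densities on $\Lambda$, starting at $\nu_0$, and Borel maps $\Phi,\Phi^*$, such that each $\Phi_t$ is an isomorphism from $\nu_0$ to $\nu_t$ with inverse $\Phi_t^*$. For a.e.\ $y$, the curve $\Phi_t(y)$ satisfies (\ref{ode}) with
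\begin{equation}\label{b}
b_t(y)=J\big(y-\nabla P_t(y)\big),\qquad P_t=P_{\Pi[\nu_t]},
\end{equation}
where $\nabla P_t$ is set to $0$ at the points where it does not exist.
\end{proposition}

\begin{proof}
Divide $[0,\tau]$ into $n$ equal intervals. Write $t_n$ for the left endpoint of the interval containing $t$, and $\eta_n(y)=n^3\eta(ny)$. Define, one interval after another,
\[
P^n_t=\eta_n*P_{\Pi[\nu^n_{t_n}]},\qquad b^n_t=J(y-\nabla P^n_t),\qquad\nu^n_t=\Phi^n_t\#\nu_0,
\]
where $\Phi^n$ is the flow of $b^n$. This field is smooth in $y$, and divergence-free because $J$ is antisymmetric. Its third component is zero, $y\cdot Jy=0$ and $|J\nabla P^n_t|\le\ell$. So along the flow $y_3$ is constant and $|y'|$ grows at rate at most $\ell$. Hence $\nu^n_t$ stays supported in $\Lambda$, and the recursion is well defined.

The velocities are uniformly bounded on $\Lambda$, so $|\int\psi\,d(\nu^n_t-\nu^n_s)|\le C\operatorname{Lip}(\psi)\,|t-s|$. By the Arzel\`a--Ascoli theorem there is a subsequence along which, for every $t$, both $\nu^n_t$ and $\nu^n_{t_n}$ converge weakly to a probability measure $\nu_t$ on $\Lambda$ that is weakly continuous in $t$. Define $P_t$ and $b_t$ by (\ref{b}). By Lemma \ref{pressure} and (\ref{P}), $P^n_t\to P_t$ locally uniformly. These functions are convex, so $b^n_t\to b_t$ a.e.

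The $P_t$ are convex and uniformly Lipschitz. Hence $Db_t=J(I-D^2P_t)$ is a trace-free matrix of measures, with mass on each ball bounded uniformly in $t$, and $b$ satisfies (\ref{adm}). Proposition \ref{flows} now provides $\Phi$ and $\Phi^*$. Passing to the limit in $\int\psi\,d\nu^n_t=\int(\psi\circ\Phi^n_t)\,\nu_0\,dy$ for continuous bounded $\psi$, we get $\nu_t=\Phi_t\#\nu_0$. As $\Phi_t$ is an isomorphism of Lebesgue measure, $\nu_t$ has the density $\nu_0\circ\Phi_t^*$.
\end{proof}

\section{The Lagrangian flow in physical space}\label{physical}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\nu_t$, $\Phi$ and $\Phi^*$ from Proposition \ref{dualflow}. Let $\Pi_t=\Pi[\nu_t]$, and let $\sigma_t$, $S_t$, $T_t$ be given by Proposition \ref{stable} for $\nu_t$. By the uniqueness in that proposition, $\sigma_t$ and $T_t$ agree at $t=0$ with the initial data, up to null sets. Each $\sigma_t$ is Lipschitz, $T$ takes values in $\Lambda$, and each pair $(\sigma_t,T_t)$ is stable and satisfies (\ref{bal}). By Lemma \ref{pressure}, $t\mapsto\Pi_t$ is continuous, so $S$ and $T$ are jointly Borel. Define the Borel maps
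\[
Z_t=\Phi_t\circ T_0,\qquad F_t=S_t\circ Z_t,\qquad F^*_t=S_0\circ\Phi^*_t\circ T_t,
\]
except that we put $F_t(x)=x$ on the $\sigma_0$-null set $\{\sigma_0=0\}$. Both $F$ and $F^*$ take values in $\Omega$.

\smallskip
\emph{Properties (i)--(iii) of Definition \ref{sol}.} Each arrow in
\[
\sigma_0\ \xrightarrow{\ T_0\ }\ \nu_0\ \xrightarrow{\ \Phi_t\ }\ \nu_t\ \xrightarrow{\ S_t\ }\ \sigma_t
\]
is an isomorphism. So $F_t$ is an isomorphism from $\sigma_0$ to $\sigma_t$ with inverse $F_t^*$, and $F_0=S_0\circ T_0=\id$ $\sigma_0$-a.e. Since $Z_t\#\sigma_0=\nu_t$ and $T_t\circ S_t=\id$ $\nu_t$-a.e., we also have $T_t\circ F_t=Z_t$ $\sigma_0$-a.e.

\smallskip
\emph{The equation of motion.} Let $I(x)$ be the set of times $t$ at which $Z_t(x)$ is regular for $\Pi_t$. By Proposition \ref{stable}(\emph{i}), any given $t$ belongs to $I(x)$ for $\sigma_0$-a.e.\ $x$. By Fubini's theorem, $I(x)$ has full measure for $\sigma_0$-a.e.\ $x$. For $t\in I(x)$ and $\sigma_0(x)>0$, Lemma \ref{rest}(\emph{i}) gives
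\[
b_t(Z_t(x))=J\big[Z_t(x)-F_t(x)\big].
\]
As $T_0\#\sigma_0$ is absolutely continuous, (\ref{ode}) holds at $y=T_0(x)$ for $\sigma_0$-a.e.\ $x$, and it becomes (\ref{Zint}). The integrand is bounded, because $Z_t(x)\in\Lambda$ for $t\in I(x)$. This proves (a), and integration by parts in $t$ gives (\ref{weak}).

\smallskip
\emph{Continuity in time.} For $\sigma_0$-a.e.\ $x$ the curve $Z(\cdot,x)$ is continuous, so the restriction of $F(\cdot,x)$ to $I(x)$ is continuous by Lemma \ref{rest}(\emph{ii}). As $I(x)$ has full measure, the integral in (\ref{Zint}) is differentiable at every $t\in I(x)$, with derivative $J[Z(t,x)-F(t,x)]$. This proves (b).

Finally, let $t_j\to t$. For $\sigma_0$-a.e.\ $x$ all these countably many times lie in $I(x)$, so $F_{t_j}(x)\to F_t(x)$. The convergence therefore holds Lebesgue-a.e.\ on $\{\sigma_0>0\}$, and it is trivial on $\{\sigma_0=0\}$. Since $F$ is bounded, (\ref{cts}) follows for every $q<\infty$.
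\end{proof}

\section{Conclusion}

We have constructed stable weak Lagrangian solutions of the fully compressible semi-geostrophic system from one variational problem for the pressure and one limit of smooth flows. The solution in dual variables, which is the starting point in \cite{cgp}, is here a by-product. By (\ref{ode}), the density $\nu_t=\nu_0\circ\Phi_t^*$ solves the continuity equation with velocity $J(y-S_t(y))$, and $\|\nu_t\|_{L^r}=\|\nu_0\|_{L^r}$. The existence theorem of \cite{cm} is thus recovered as well.

\begin{thebibliography}{99}

\bibitem{amb} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{ac} L. Ambrosio and G. Crippa, Continuity equations and ODE flows with non-smooth velocity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1191--1244.

\bibitem{bb} J.-D. Benamou and Y. Brenier, Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem, \emph{SIAM J. Appl. Math.} 58 (1998), 1450--1461.

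\bibitem{bcfm} J.-D. Benamou, C. J. Cotter, J. J. M. Francis and H. Malamut, Entropic approximations of the semigeostrophic shallow water equations, arXiv:2507.16415.

\bibitem{belp} D. P. Bourne, C. Egan, T. Lavier and B. Pelloni, Semi-discrete optimal transport techniques for the compressible semi-geostrophic equations, arXiv:2504.20807.

\bibitem{cf} M. Cullen and M. Feldman, Lagrangian solutions of semigeostrophic equations in physical space, \emph{SIAM J. Math. Anal.} 37 (2006), 1371--1395.

\bibitem{cg} M. Cullen and W. Gangbo, A variational approach for the 2-dimensional semi-geostrophic shallow water equations, \emph{Arch. Ration. Mech. Anal.} 156 (2001), 241--273.

\bibitem{cgp} M. J. P. Cullen, D. K. Gilbert and B. Pelloni, Solutions of the fully compressible semi-geostrophic system, arXiv:1112.3553. Statement numbers refer to the arXiv text.

\bibitem{cm} M. Cullen and H. Maroofi, The fully compressible semi-geostrophic system from meteorology, \emph{Arch. Ration. Mech. Anal.} 167 (2003), 309--336.

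\bibitem{dl} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{eg} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{faria} J. C. O. Faria, On the existence and weak stability of solutions to the compressible semigeostrophic equations, \emph{J. Math. Anal. Appl.} 406 (2013).

\bibitem{gangbo} W. Gangbo, An elementary proof of the polar factorization of vector-valued functions, \emph{Arch. Ration. Mech. Anal.} 128 (1994), 381--399.

\bibitem{hlb} M. Hauray and C. Le Bris, A new proof of the uniqueness of the flow for ordinary differential equations with $BV$ vector fields, arXiv:1304.6526.

\bibitem{hoskins} B. J. Hoskins, The geostrophic momentum approximation and the semi-geostrophic equations, \emph{J. Atmos. Sci.} 32 (1975), 233--242.

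\bibitem{lerner} N. Lerner, Transport equations with partially $BV$ velocities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 3 (2004), 681--703.

\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
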